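# Kerler's resolution by splitting off one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerler proved that, in characteristic $p\ge3$, the simple module $D^{(a,b)}$ of the symmetric group has a resolution by Specht modules when $0\le a-b\le p-2$. He deduced resolutions of the modular Frohman–Nicas TQFTs. We give a short proof from the definitions. Two polynomial identities show that the complex in $n$ variables is the direct sum of two such complexes in $n-1$ variables. A single induction then shows that the maps are well defined, proves exactness, and identifies the cokernel.

## 1. Introduction

### The theorem

Let $K$ be a field of characteristic $p>0$, and put
$$A_n=K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad e_n=x_1+\dots+x_n .$$
Give $A_n$ the symmetric bilinear form for which the square-free monomials are orthonormal. For a subspace $S$, write $\operatorname{rad}S=S\cap S^\perp$. The symmetric group $\mathfrak S_n$ permutes the variables, preserving the form and $e_n$.

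A *polytabloid* is a product $(x_{i_1}-x_{j_1})\cdots(x_{i_m}-x_{j_m})$, with $m\geq 0$, whose $2m$ indices are distinct. Let $S_n^c\subseteq A_n$ be the span of the polytabloids that leave exactly $c-1$ of the $n$ variables unused. It is zero if there are none; in particular $S_n^0=0$.

Identify a monomial with the tabloid whose second row is its set of indices. Then $S_n^{n-2m+1}$ is, by definition, the Specht module $S^{(n-m,m)}$ with its usual form. As usual, $D^\tau=S^\tau/\operatorname{rad}S^\tau$. This module is simple if $\tau$ is $p$-regular and zero otherwise [J, Theorems 4.9 and 11.1], but we shall not need that fact.

For $0\le k\le p$ and $i\ge0$, put
$$k_i=\begin{cases}k&i\text{ even},\\ p-k&i\text{ odd},\end{cases}\qquad c_i=ip+k_i .$$
Thus $(c_0,c_1,c_2,\dots)=(k,\,2p-k,\,2p+k,\,4p-k,\dots)$.

**Theorem A.** *Let $n\ge0$ and $0<k<p$. For each $i\ge1$, multiplication by $e_n^{k_i}$ maps $S_n^{c_i}$ into $S_n^{c_{i-1}}$. The resulting sequence of $K\mathfrak S_n$-modules*
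$$\cdots\xrightarrow{\,e_n^{p-k}\,}S_n^{2p+k}\xrightarrow{\,e_n^{k}\,}S_n^{2p-k}\xrightarrow{\,e_n^{p-k}\,}S_n^{k}\longrightarrow S_n^k/\operatorname{rad}S_n^k\longrightarrow0$$
*is exact.*

Take $\tau=(a,b)$ with $0\le a-b\le p-2$, and set $n=a+b$, $k=a-b+1$. Then $S_n^{c_i}=S^{\tau_i}$, where
$$\tau_{2j}=(a+jp,\ b-jp),\qquad \tau_{2j-1}=(b+jp-1,\ a-jp+1),$$
and terms with a negative second entry are zero. Taking traces in the exact sequence gives
$$\operatorname{ch}D^\tau=\sum_{i\ge0}(-1)^i\operatorname{ch}S^{\tau_i}.$$
For $K=\mathbb F_p$ and $p\ge3$, these are the two parts of Kerler's main theorem [K1, Theorem 1]. The maps are also his, since multiplication by $e_n$ is his operator $E$. We prove the TQFT form [K1, Theorem 2] in Section 3 and the symplectic form in Section 4.

### Previous proofs

Kerler first constructs the maps by an integral $\mathfrak{sl}_2$ calculation. For exactness he uses the theorem of Kleshchev and Sheth [KS] on the submodule structure of two-row Specht modules. He then matches the composition factors of adjacent terms by a bijection defined through $p$-adic digits. Martin, Senécal and Spencer [MSS] have recently determined this submodule structure diagrammatically, for Temperley–Lieb algebras in mixed characteristic.

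Bowman, Norton and Simental [BNS, Theorem B] construct Specht resolutions for a much larger class of simple modules, without needing decomposition numbers. They use diagrammatic Cherednik algebras, alcove geometry, and a previously constructed family of homomorphisms between standard modules. Bowman, Hazi and Norton [BHN] extend these resolutions to Hecke categories. Li and Suzuki [LS] treat the case $p=2$ with explicit maps. Related complexes of permutation modules are studied in [BJS, CW].

### What is new

The contribution is the proof, all of which is in Section 2. It quotes no theorem of representation theory. In particular, it needs no composition factors, blocks, auxiliary algebras or standard bases, and no separate construction of the homomorphisms. It is the same for every prime, including $2$.

Two of its ingredients are familiar. Induction by restriction to $\mathfrak S_{n-1}$, with exact complexes appearing on the walls of the alcove, is also the strategy of [BNS]. Lemma 1 is the two-row case of Young's orthogonal branching rule; see [S, F] for characteristic zero and [RS] for a Temperley–Lieb analogue.

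The step that I believe to be new is the use of the identities (3) below. They show that Young's splitting of the modules splits Kerler's whole complex, with no correction terms or scalars. This replaces the structure theory in the earlier proofs.

## 2. Proof of Theorem A

The adjoint of multiplication by $e_n$ is the operator $\partial=\sum_i\partial/\partial x_i$ on square-free polynomials. It kills every polytabloid, so
$$S_n^c\perp e_nA_n. \tag{1}$$
For $n\ge1$, abbreviate
$$x=x_n,\qquad e=e_{n-1},\qquad \beta_c=e-cx .$$

**Lemma 1.** *Let $n,c\ge1$ and $p\nmid c$. Then*
$$S_{n-1}^{c-1}\oplus S_{n-1}^{c+1}\longrightarrow S_n^c,\qquad (u,v)\longmapsto u+\beta_cv,$$
*is an isomorphism, and*
$$\langle u+\beta_cv,\ u'+\beta_cv'\rangle=\langle u,u'\rangle+c(c+1)\langle v,v'\rangle. \tag{2}$$

*Proof.* Let $v\in S_{n-1}^{c+1}$ be a polytabloid, and let $U\subseteq\{1,\dots,n-1\}$ be its set of $c$ unused indices. Since $(x_i+x_j)(x_i-x_j)=0$, we have $ev=\sum_{j\in U}x_jv$. Hence
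$$\beta_cv=\sum_{j\in U}(x_j-x)v\in S_n^c,$$
so the map is well defined. For $i\in U$ it follows that
$$c\,(x_i-x)v=\sum_{j\in U}(x_i-x_j)v+\beta_cv,$$
which lies in the image. Every polytabloid of $S_n^c$ either lies in $S_{n-1}^{c-1}$ or has the form $\pm(x_i-x)v$. So the map is onto. It is injective because the coefficient of $x$ in $u+\beta_cv$ is $-cv$.

By (1) for $n-1$, the space $S_{n-1}^{c-1}$ is orthogonal to $eA_{n-1}$. It is clearly orthogonal to $xA_{n-1}$, so the cross terms in (2) vanish. Finally, $\beta_c=e_n-(c+1)x$ and $\beta_cv'\in S_n^c$, so (1) gives
$$\langle\beta_cv,\beta_cv'\rangle=-(c+1)\langle xv,\ ev'-cxv'\rangle=c(c+1)\langle v,v'\rangle.\qquad\blacksquare$$

*Proof of Theorem A.* For $0\le k\le p$, let $C(n,k)$ be the sequence with $S_n^{c_i}$ in degree $i\ge0$, and with $d_i$ given by multiplication by $e_n^{k_i}$ for $i\ge1$. These maps are equivariant. For $0<k<p$ we must show that $C(n,k)$ is a well-defined complex, that it is exact in positive degrees, and that $\operatorname{im}d_1=\operatorname{rad}S_n^k$.

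**The end values.** We have $e_n^0=1$ and $e_n^p=\sum_i x_i^p=0$. So for every $n$,
$$C(n,0):\quad\cdots\xrightarrow{1}S_n^{4p}\xrightarrow{0}S_n^{2p}\xrightarrow{1}S_n^{2p}\xrightarrow{0}S_n^0=0,$$
$$C(n,p):\quad\cdots\xrightarrow{0}S_n^{3p}\xrightarrow{1}S_n^{3p}\xrightarrow{0}S_n^{p}\xrightarrow{1}S_n^{p}.$$
Both are complexes, exact in positive degrees, and in both $d_1$ is onto.

Now let $0<k<p$, and use induction on $n$. For $n=0$ the terms of positive degree vanish. The term $S_0^k$ is $0$ or $K$, and its radical is zero. So let $n\ge1$.

**The splitting.** Fix $i\ge1$ and put $r=k_i$, $c=c_i$, $c'=c_{i-1}$. Then $c\equiv r$ and $c'\equiv-r\pmod p$, so Lemma 1 applies to both $c$ and $c'$. Since $x^2=0$, we have $e_n^r=e^r+rxe^{r-1}$. Therefore
$$\boxed{\ e_n^r=\beta_{c'}\,e^{r-1},\qquad e_n^r\,\beta_c=e^{r+1}.\ } \tag{3}$$
For $u\in S_{n-1}^{c-1}$ and $v\in S_{n-1}^{c+1}$, this says
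$$d_i(u+\beta_cv)=e^{r+1}v+\beta_{c'}\,e^{r-1}u. \tag{4}$$

Replacing $k$ by $k\pm1$ changes $k_i$ and $c_i$ by $\pm(-1)^i$, and changes $c_{i-1}$ by the opposite amount. So the $i$-th maps of $C(n-1,k-1)$ and $C(n-1,k+1)$ are, in some order,
$$e^{r-1}:S_{n-1}^{c-1}\to S_{n-1}^{c'+1}\qquad\text{and}\qquad e^{r+1}:S_{n-1}^{c+1}\to S_{n-1}^{c'-1}.$$
They are well defined, by induction or by the end values. Thus (4) shows that $d_i$ maps into $S_n^{c'}$, and that the isomorphisms of Lemma 1 form an isomorphism of complexes
$$C(n,k)\ \cong\ C(n-1,k-1)\oplus C(n-1,k+1). \tag{5}$$
Both summands are exact in positive degrees, so $C(n,k)$ is too.

**The cokernel.** By (2), the splitting (5) is orthogonal in degree zero. It therefore suffices to check that the image of $d_1$ equals the radical in each summand.

- The summand $S_{n-1}^{k-1}$ carries its usual form. It is zero if $k=1$, and otherwise the induction hypothesis applies.
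- The summand $S_{n-1}^{k+1}$ carries $k(k+1)$ times its usual form. If $k+1<p$, this scalar is nonzero and the induction hypothesis applies. If $k+1=p$, the form is zero and $d_1$ is onto, so the radical and the image are both the whole summand. $\blacksquare$

**Remark.** Kerler also notes that $d_i\ne0$ whenever its source is nonzero. Indeed, let $v\in S_n^{c_i}$ be a polytabloid with unused set $U$, and let $r=k_i$. Then $e_n^rv=(\sum_{j\in U}x_j)^rv$, which is nonzero because $r<p\le|U|$.

## 3. The resolution of TQFTs

Let $H=H_1(\Sigma_g,\mathbb Z)$ have symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$. Give $\bigwedge H$ the form for which the monomials are orthonormal. Let $E$ be multiplication by $\omega=\sum_i a_i\wedge b_i$, and let $F$ be its adjoint. For $c\ge1$ put
$$P_g^c=\ker F\cap\textstyle\bigwedge^{g+1-c}H.$$
Being a kernel, this lattice is a direct summand of $\bigwedge H$. So $P_g^c\otimes K$ is a subspace of $\bigwedge H\otimes K$.

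We recall the definition of the functors to be resolved [FN, K2]. The Frohman–Nicas TQFT assigns $\bigwedge H$ to $\Sigma_g$. To cobordisms it assigns integral linear maps that commute with $E$ and $F$ and preserve degree minus genus. Hence
$$\mathcal V^{(c)}(\Sigma_g)=P_g^c\otimes K$$
defines a TQFT over $K$. For $K=\mathbb F_p$ it is Kerler's $\mathcal V_p^{(c)}$.

**Theorem B.** *For $0<k<p$ there is an exact sequence of natural transformations of TQFTs*
$$\cdots\xrightarrow{E^{p-k}}\mathcal V^{(2p+k)}\xrightarrow{E^{k}}\mathcal V^{(2p-k)}\xrightarrow{E^{p-k}}\mathcal V^{(k)}\longrightarrow\mathcal V^{(k)}/\operatorname{rad}\mathcal V^{(k)}\longrightarrow0 .$$

As in [K1], we reduce to Theorem A by taking weight spaces. This needs the standard description of Specht modules as kernels, which we prove for completeness. Write $A_{n,\mathbb Z}=\mathbb Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$.

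**Lemma 2.** *Let $m\geq 0$ and $c=n-2m+1\ge1$. Let $L$ be the kernel of $\partial$ on the degree $m$ part of $A_{n,\mathbb Z}$. Then $L\otimes K=S_n^c$.*

*Proof.* The lattice $L$ is a direct summand containing the polytabloids of degree $m$, so $S_n^c\subseteq L\otimes K$. We compare dimensions.

Evaluating on a monomial shows that $\partial e_n-e_n\partial$ is the scalar $n-2j$ in degree $j$. So over $\mathbb R$, for $v$ of degree $m-1$,
$$\|e_nv\|^2=\|\partial v\|^2+(c+1)\|v\|^2 .$$
Thus multiplication by $e_n$ is injective in degree $m-1$, and its adjoint $\partial$ maps onto that degree over $\mathbb R$. Hence $L$ has rank
$$N(n,c)=\binom nm-\binom n{m-1}.$$
Define $N(n,c)$ by this formula for all $n,c\ge0$, with $m=(n+1-c)/2$, taking it to be zero if $m$ is negative or not an integer.

For $n,c\ge1$, taking the coefficient of $x_n$ maps $S_n^c$ onto $S_{n-1}^{c+1}$, because it sends $(x_n-x_i)v$ to $v$. It kills $S_{n-1}^{c-1}$. So
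$$\dim S_n^c\ge\dim S_{n-1}^{c-1}+\dim S_{n-1}^{c+1}.$$
By Pascal's rule, $N$ satisfies this recursion with equality. Also $N(n,c)=\dim S_n^c$ when $n=0$ or $c=0$. By induction, $\dim S_n^c\ge N(n,c)$. $\blacksquare$

*Proof of Theorem B.* The elements $x_i=a_i\wedge b_i$ commute and have square zero. Let $w$ run over the products $w_1\wedge\dots\wedge w_g$ with $w_i\in\{1,a_i,b_i\}$, and let $n(w)$ be the number of $i$ with $w_i=1$. Up to sign, each monomial of $\bigwedge H$ is uniquely the product of some $w$ and a square-free monomial in those $x_i$ for which $w_i=1$. After renumbering these variables, we obtain an orthogonal decomposition
$$\textstyle\bigwedge H=\bigoplus_w\ w\wedge A_{n(w),\mathbb Z},$$
in which each summand is isometric to $A_{n(w),\mathbb Z}$.

Since $w\wedge x_i=0$ when $w_i\ne1$, the operator $E$ acts on the summand of $w$ as multiplication by $e_{n(w)}$. Its adjoint $F$ therefore acts as $\partial$. If $f$ has degree $m$ in the $x_i$, then $w\wedge f$ has exterior degree $g-n(w)+2m$. This equals $g+1-c$ exactly when $c=n(w)-2m+1$. So Lemma 2 gives an orthogonal decomposition
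$$P_g^c\otimes K=\bigoplus_w\ w\wedge S_{n(w)}^c. \tag{6}$$

On $\Sigma_g$, the sequence of Theorem B is thus the direct sum over $w$ of the sequences of Theorem A. So it is well defined and exact. The powers of $E$ are natural because cobordisms commute with $E$. The radical is the image of $E^{p-k}$, hence a subfunctor, so the quotient map is natural too. $\blacksquare$

## 4. The symplectic form of the theorem

The group $G=\mathrm{Sp}(2g,\mathbb Z)$ fixes $\omega$ and is closed under transposition. So it commutes with $E$ and $F$, and it preserves $P_g^c$ and $\operatorname{rad}(P_g^c\otimes K)$.

Kerler also states his resolution in terms of the lattice $V(\varpi_l)$ generated under $G$ by $v_0=a_1\wedge\dots\wedge a_l$, and the simple quotient of its reduction. The next proposition identifies these with the modules above. It plays no part in the proof of exactness. Its second half follows the pattern of James's submodule theorem [J, §4].

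**Proposition 3.** *Let $0\le l\le g$ and $c=g+1-l$. Then $P_g^c=V(\varpi_l)$, and the radical of $P_g^c\otimes K$ is its unique maximal $G$-submodule.*

*Proof.* Since $Fv_0=0$, we have $V(\varpi_l)\subseteq P_g^c$. For $i\ne j$,
$$x_i-x_j=(a_i+a_j)\wedge(b_i-b_j)+a_i\wedge b_j-a_j\wedge b_i .$$
Each of the three terms is $\pm a_i'\wedge a_j'$ for some symplectic basis $a_i',b_i',a_j',b_j'$ of the lattice spanned by $a_i,b_i,a_j,b_j$. This is clear for the last two. For the first, take $a_i+a_j,\ b_j,\ b_i-b_j,\ -a_i$.

Expanding the polytabloids in (6) now shows that $P_g^c\otimes K$ is spanned by the orbit of $v_0$. This holds with $K=\mathbb F_p$ for every prime $p$. So the finitely generated abelian group $P_g^c/V(\varpi_l)$ is zero.

Let $t_i\in G$ send $b_i$ to $b_i+a_i$ and fix the other basis vectors. Put $v_1=b_1\wedge\dots\wedge b_l$, which lies in the orbit of $v_0$. Evaluating on monomials of degree $l$ gives
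$$(t_1-1)\cdots(t_l-1)\,u=\langle u,v_1\rangle\,v_0 .$$
A proper submodule $M$ of $P_g^c\otimes K$ does not contain $v_0$, so $M\perp v_1$. Since $G$ is closed under transposition, $M$ is orthogonal to the whole orbit of $v_1$. Hence $M$ lies in the radical. The radical is proper because $\langle v_0,v_0\rangle=1$. $\blacksquare$

Write $V_K(\varpi_l)=V(\varpi_l)\otimes K$, taken to be zero for $l<0$, and let $L_K(\varpi_l)$ be its simple quotient for $l\geq 0$. Suppose $\max(0,g-p+2)\le l\le g$, and put $\hat l=2(g-p+1)-l$. Theorem B on $\Sigma_g$, with $k=g+1-l$, is then Kerler's exact sequence of $G$-modules
$$\cdots\to V_K(\varpi_{\hat l-2p})\to V_K(\varpi_{l-2p})\to V_K(\varpi_{\hat l})\to V_K(\varpi_l)\to L_K(\varpi_l)\to0 .$$

The proposition also shows that the quotient TQFT in Theorem B is irreducible. By the definition of the Frohman–Nicas theory, the mapping class group acts, up to sign, through its surjection onto $G$. So on each surface a sub-TQFT of the quotient is zero or everything. The handle attachments act by $u\mapsto u\wedge a_{g+1}$ and its adjoint. For $g\ge k-1$ these interchange $v_0$ and $v_0\wedge a_{g+1}$, which have norm $1$ and so are nonzero in the quotient. For $g<k-1$ the spaces are zero. A nonzero sub-TQFT is therefore everything in every genus.
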